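# Domain Geometry and Inter-Species Vortex Correlations in Quenched Binary Bose Superfluids

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of a binary Bose gas ramped through condensation show Kibble–Zurek scaling of domains and vortices, whose positions have been modelled by Poisson point processes. They do not determine the constants in these laws, or how one species affects the defects of the other. Here we derive both from the nonlinear stochastic projected Gross–Pitaevskii equation in the weak-noise limit. The newborn domain pattern has the correlation function $1-\sqrt{1-e^{-2\pi\rho r^2}}$, where $\rho$ is the vortex density of one species. The variance of its area imbalance is $1-\ln2$ divided by the vortex number. The two vortex gases are independent only at leading order, and we obtain their first cross-correlation exactly, through the nonlinear saturation of the density. For repulsive coupling, unlike vortices cluster if the damping $\gamma$ is below one and avoid each other if it is above one. A second formula gives the onset of clustering at the weak damping used in simulations.

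## 1 Introduction

A system that crosses a continuous phase transition in finite time is left with defects. The Kibble–Zurek (KZ) mechanism predicts how their mean density scales with the quench time $\tau_{\rm Q}$ [1–3], and Bose gases have provided detailed tests [4, 5]. More recent work asks where the defects lie, and models their positions by a Poisson point process (PPP) with the KZ density [6, 7].

Patra *et al.* [8] extended this programme to a two-dimensional Bose–Bose mixture. In simulations of the stochastic projected Gross–Pitaevskii equation (SPGPE), they found KZ scaling of the vortex number, domain number and wall length, and compared the defects of each species with a PPP. They noted that the inter-species coupling $g_{12}$ could correlate the defects, but did not calculate this effect. A subsequent numerical study treats a Rabi-coupled mixture and adds Voronoi statistics [9]. Forces between unlike vortices are known in an established condensate [10], but these results do not describe its formation.

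The analytical background concerns Gaussian fields and scalar order parameters. Chesler *et al.* [11] used linear response to find the Gaussian spectrum of the growing condensate and a logarithmic correction to KZ scaling. Densities and correlations of Gaussian zeros are classical [12–14]. Dennis [15] computed the statistics of polarization singularities, which are the zeros and equal-intensity lines of a pair of Gaussian fields. The idea of describing saturation by a pointwise map of the linear solution is due to Suzuki [16] and Kawasaki *et al.* [17]. Hairer *et al.* [18] obtained a rigorous Gaussian description of front formation for the real Allen–Cahn equation with small random initial data.

In this work, we solve the nonlinear two-component problem one order beyond this Gaussian picture. First, we identify the limiting field around the equilibration time. Second, we obtain laws for the domains with no free parameter. Finally, we calculate the correlation between vortices of different species, which vanishes in the linear theory and in a model of independent PPPs. All statements are proved in the Supplementary Notes.

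## 2 Results and Discussion

### 2.1 Growth of the mixture and the equilibration time

The model is specified in the Methods. The chemical potential is $\mu(t)=\dot\mu t$ with $\dot\mu\propto1/\tau_{\rm Q}$, and the gas starts from vacuum at $t_{\rm i}$. Let $T$ be the temperature, $g$ the intra-species coupling, and $\kappa=g_{12}/g\ge0$. The freeze-out time is $\hat t=(\gamma\dot\mu)^{-1/2}$. Define $L$ as the large root of

$$
\frac{e^L}{L}=\frac{2\pi}{\gamma gT\,\hat t\,I},\qquad I=\int_{t_{\rm i}/\hat t}^\infty e^{-\theta^2}d\theta, \tag{1}
$$

and set

$$
t_{\rm eq}=\hat t\sqrt L,\qquad \xi^2=\gamma t_{\rm eq},\qquad \rho=\frac1{4\pi\xi^2}. \tag{2}
$$

At $t_{\rm eq}$ the linearly growing density of each species reaches $\mu/g$, to leading order. The weak-noise limit is $L\to\infty$. We use the variables

$$
z=\frac{\mathbf x}{\xi},\qquad s=2L\Big(\frac t{t_{\rm eq}}-1\Big),\qquad w_j=\sqrt{\frac g{\mu(t_{\rm eq})}}\,e^{-i\int\mu\,dt}\,\psi_j .
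$$

The box is periodic with side $R\xi$. We take $L\to\infty$ at fixed $R$, and then $R\to\infty$ where closed forms are quoted.

The limit has two ingredients. The first is a pair $\varphi=(\varphi_1,\varphi_2)$ of independent circular complex Gaussian fields with covariance

$$
c(z)=\sum_{n\in\mathbb Z^2}e^{-|z+nR|^2/4}.
$$

The second is the local flow

$$
\frac{dw_j}{ds}=\frac{w_j}2-\frac\alpha2N_j(w),\qquad N_j(w)=\big(|w_j|^2+\kappa|w_{3-j}|^2\big)w_j,\qquad \alpha=1+\frac i\gamma. \tag{3}
$$

For $v\in\mathbb C^2$, let $W(e^{s/2}v)$ be the solution of Eq. (3) that behaves as $e^{s/2}v$ for $s\to-\infty$.

**Theorem 1.** *Fix $\gamma>0$, $\kappa\ge0$ and $s$. As $L\to\infty$, the solution $w(s,\cdot)$ of the nonlinear SPGPE converges in law, with all spatial derivatives, to $W(e^{s/2}\varphi)$. The vortices of species $j$ converge to the zeros of $\varphi_j$. Their mean density tends to $\rho$ as $R\to\infty$.*

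Thus $\rho\propto(\tau_{\rm Q}L)^{-1/2}$, with the logarithm anticipated in Ref. [11]. For the parameters of Ref. [8] at $\tau_{\rm Q}=50$, Eq. (1) gives $L\approx19.8$ and $t_{\rm eq}\approx31.6$. The fits reported there, with an operational definition of $t_{\rm eq}$, give 32.5 and 33.5. At fixed $I$, the local exponent of $t_{\rm eq}$ is $\frac12-\frac1{4(L-1)}\approx0.487$, compared with their 0.48.

### 2.2 Domains in the phase-separated regime

We assign a point to species 1 if $|\psi_1|>|\psi_2|$, and to species 2 otherwise. Let $\varsigma(\mathbf x)=\pm1$ record the assignment, and let $M$ be its spatial average. For $\kappa>1$ and large $s$, the limiting density of each species tends to the indicator of its own region, so $M$ becomes the population imbalance. Let $N_{\rm V}=\rho\mathcal A$, where $\mathcal A$ is the box area.

**Theorem 2.** *In the limit of Theorem 1, the region of species 1 converges to $\{|\varphi_1|>|\varphi_2|\}$, whatever the values of $\gamma$, $\kappa$ and $s$. The wall length and the number $N_{\rm D}$ of its domains converge in law. As $R\to\infty$, the limiting pattern satisfies*

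$$
\langle\varsigma(0)\varsigma(\mathbf r)\rangle\to1-\sqrt{1-e^{-2\pi\rho r^2}}, \tag{4}
$$

$$
\frac{\langle\text{wall length}\rangle}{\mathcal A\sqrt\rho}\to\sqrt{\frac{\pi^3}8},\qquad N_{\rm V}\operatorname{Var}M\to1-\ln2 . \tag{5}
$$

*Moreover, $\langle N_{\rm D}\rangle/N_{\rm V}$ stays between two positive absolute constants.*

This derives the exponents $-1/2$ for the domain number and $-1/4$ for the wall length that were fitted in Ref. [8], with $\tau_{\rm Q}$ replaced by $\tau_{\rm Q}L$. The wall constant is the Gaussian line density of Ref. [15]; the theorem shows that the nonlinear mixture realizes it.

Equation (4) differs from the arcsine law for the sign of a Gaussian field [19]. Its tail is quadratic in the field covariance, whereas that of the arcsine law is linear. The variance in Eq. (5) implies that shot-to-shot fluctuations of the two atom numbers measure the KZ density without imaging any defect.

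### 2.3 Correlations between vortices of the two species

By Theorem 1, each vortex gas is asymptotically a Gaussian zero set. Such a set has short-range correlations [13, 14], so the PPP remains an approximation even within one species. The two gases are independent at this order.

To go further, let $\Gamma(r)$ be the mean density of pairs formed by one vortex of each species at separation $r$, divided by the product of the two mean densities. Charges are ignored, and from now on $r$ is measured in units of $\xi$. Independent gases have $\Gamma=1$. Write $\mathbb E_0$ for the average over a Gaussian field $\varphi_2$ seen from a typical zero placed at the origin (the Palm average). Let

$$
\mathcal F(x)=\int_0^x\frac{\ln(1+y)}y\,dy=-\mathrm{Li}_2(-x).
$$

**Theorem 3.** *Fix $\gamma>0$, $\kappa\ge0$ and $s$. Then*

$$
\Gamma(r)=1+\frac{\kappa\,(\gamma^{-2}-1)}{2L}\,\nabla^2\Psi_s(r)+o(1/L),\qquad \Psi_s(r)=\mathbb E_0\,\mathcal F\big(e^s|\varphi_2(r)|^2\big), \tag{6}
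$$

*with the error measured in total variation. For $R\to\infty$,*

$$
\Psi_s(r)=\int_0^\infty\left[1-\frac{\big(1+ue^sB(r)\big)^{1/2}}{\big(1+ue^s(1-e^{-r^2/2})\big)^{3/2}}\right]\frac{E_1(u)}u\,du, \tag{7}
$$

*where $B(r)=1-(1+r^2/2)e^{-r^2/2}$ and $E_1$ is the exponential integral. In particular, $\nabla^2\Psi_s(0)=3e^s$.*

Equation (6) is not an expansion in the couplings or in the density. It holds before, during and after saturation, in both the miscible and the immiscible mixture. The contact value of the correction is

$$
\frac32\,\frac{g_{12}}g\Big(\frac1{\gamma^2}-1\Big)\frac{e^s}L . \tag{8}
$$

For $s\to-\infty$ the whole profile is elementary:

$$
e^{-s}\nabla^2\Psi_s(r)\to\Big(3-\tfrac52r^2+\tfrac14r^4\Big)e^{-r^2/2}.
$$

The two terms in Eq. (8) have a simple interpretation. Species 1 grows more slowly where species 2 is dense. This pulls its zeros toward those regions, and hence away from the vortices of species 2. The potential $g_{12}|\psi_2|^2$ also accelerates superfluid 1 toward the holes of species 2, and this flow carries the vortices along. The flow dominates for $\gamma<1$. Unlike vortices then cluster, although their static interaction for $g_{12}>0$ is repulsive [10].

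### 2.4 Spatial statistics at weak damping

The simulations of Ref. [8] have $\gamma=0.05$, so $\gamma L\approx1$. Dispersion then acts on the same time scale as growth, and Eq. (6) does not apply. This regime has its own limit.

**Theorem 4.** *Fix $\beta>0$, $\kappa\ge0$ and $0<\delta<1$. Let $\gamma=1/(\beta L)$, and observe the gas when $\sigma=e^s/\gamma$ equals $L^{-\delta}$. Then*

$$
\Gamma(r)=1+\kappa\sigma\,\mathcal H_\beta(r)+o(\sigma) \tag{9}
$$

*in total variation. For $R\to\infty$, with $a=\beta u/4$,*

$$
\mathcal H_\beta(r)=\frac14\int_0^\infty du\,e^{-u}a\int_0^\infty dy\,J_0(r\sqrt y)\,y\big[2+(1+a^2)y\big](\cos ay-a\sin ay)\,e^{-(1+3a^2)y/2}. \tag{10}
$$

*At contact,*

$$
\mathcal H_\beta(0)=2\int_0^\infty e^{-u}\mathcal J(\beta u/4)\,du,\qquad \mathcal J(a)=\frac{4a}{(1+9a^2)^3}-\frac a{(1+a^2)(1+9a^2)}. \tag{11}
$$

*This value is positive for $0<\beta\le4/3$ and changes sign exactly once, at a larger $\beta$.*

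Since $\delta$ is arbitrarily small, this correlation is parametrically larger than $1/L$. For $\beta\to0$ one has $\mathcal H_\beta(0)\sim3\beta/2$, which matches Eq. (8) at small $\gamma$. The value $\beta\approx1$ of Ref. [8] lies in the clustering range. Their histograms are built within one species at a time, so they do not probe $\Gamma$.

## 3 Conclusions

At weak noise, a single density $\rho$ fixes the vortices, walls and domain correlations of a newborn binary superfluid. The inter-species coupling first enters the vortex statistics through the cross-correlation (6), whose sign depends on the damping.

The results are asymptotic and have not been checked against simulations. Theorems 1–3 concern fixed damping and a time window of order $t_{\rm eq}/L$ around $t_{\rm eq}$, so they do not describe later coarsening. At $\gamma L\approx1$, Theorem 4 covers the onset $e^s\ll\gamma$, which precedes the snapshots analysed in Ref. [8]. Our domains are defined by comparing the two densities, whereas that work thresholds each density separately. Following the weakly damped gas through saturation remains open.

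## 4 Methods

We use the SPGPE [20] in the form studied in Ref. [8], with $\hbar=m=k_{\rm B}=1$:

$$
\partial_t\psi_j=\mathcal P\Big\{(\gamma+i)\Big[\tfrac12\nabla^2+\mu(t)-g|\psi_j|^2-g_{12}|\psi_{3-j}|^2\Big]\psi_j+\eta_j\Big\}.
$$

The noise is circular Gaussian, with

$$
\langle\eta_j(\mathbf x,t)\eta_k^*(\mathbf x',t')\rangle=2\gamma T\,\delta_{jk}\,\delta(\mathbf x-\mathbf x')\,\delta(t-t').
$$

We take $\psi_j(t_{\rm i})=0$ with $t_{\rm i}/\hat t$ bounded, and the ramp continues past the observation time.

The projector $\mathcal P$ keeps wave numbers up to $k_{\rm cut}$. We assume that $K=k_{\rm cut}\xi$ lies between $\sqrt L$ and a fixed power of $L$. The usual choice $k_{\rm cut}^2/2\approx\mu_{\rm f}$, with $\mu_{\rm f}$ the final chemical potential, gives $K^2\approx2L\mu_{\rm f}/\mu(t_{\rm eq})$. The projected equation is finite-dimensional and its cubic term is dissipative, so solutions are global. A vortex is a nondegenerate zero of $\psi_j$.

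In the scaled variables the equation reads

$$
\partial_sw_j=\frac12\Big(1+\frac s{2L}\Big)w_j+\frac\alpha{4L}\nabla^2w_j-\frac\alpha2\mathcal PN_j(w)+\text{noise}. \tag{12}
$$

---

# Supplementary Material

Lengths are in units of $\xi$, and $\mathbb T$ is the torus of side $R$. We write $\tilde O(\varepsilon)$ for a bound $\varepsilon(\ln L)^p$ with some fixed $p$. A quantity is *negligible* if it is $O(L^{-p})$ for every $p$. The symbol $\lesssim$ hides a constant independent of $L$.

## Supplementary Note 1: The linear stage

This Note applies to both damping regimes, since it uses only $|\alpha|\lesssim L$.

**Gaussian seed.** Put $\theta=t/\hat t=\sqrt L(1+s/2L)$ and

$$
m(s)=e^{s/2+s^2/8L}=e^{(\theta^2-L)/2}.
$$

Without the cubic term, each component of Eq. (12) has the solution $w^{\rm lin}=m\sum_{|k|\le K}Y_ke^{ik\cdot z}$, where

$$
dY_k=-\frac{\alpha k^2}{4L}Y_k\,ds+d\mathcal M_k .
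$$

The $\mathcal M_k$ are independent circular Gaussian martingales. By Eq. (1), their variance increment is $4\pi R^{-2}I^{-1}e^{-\theta^2}d\theta$. Hence

$$
\mathbb E|Y_k|^2=\frac{4\pi}{R^2I}\int_{t_{\rm i}/\hat t}^\theta e^{-\theta'^2-k^2(\theta-\theta')/\sqrt L}\,d\theta'.
$$

Take $s_0=-(\ln L)^2$. At this time the variance tends to $4\pi R^{-2}e^{-k^2}$. Splitting the integral at $\theta/2$ shows that it is $\lesssim e^{-k^2/4}+e^{-L/16}$. For $s\ge s_0$ define

$$
\varphi^L(s)=e^{\alpha(s-s_0)\nabla^2/4L}\,w^{\rm lin}(s_0)/m(s_0).
$$

There are polynomially many modes, so all Sobolev moments of $\varphi^L$ are bounded. By Poisson summation, $\varphi^L$ converges in law to $\varphi$ in every $C^k$, at any time between $s_0$ and a fixed $s$.

**Separating the zero modes.** Let $\zeta=(\zeta_1,\zeta_2)$ be the spatial means of $\varphi^L_1$ and $\varphi^L_2$. Gaussian regression writes the zero-mode martingale of species $j$ as $\zeta_j$ times a deterministic function with values in $[0,1]$, plus an independent remainder. Let $\omega$ collect these remainders and all other modes. Then $\omega$ and $\zeta$ are independent.

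Let $\mathcal E$ be the set of $\omega$ for which:

- $\|\varphi^L(s_0)-\zeta\|_{H^{n'}}\le\ln L$, for a sufficiently large fixed $n'$;
- all the processes in $\omega$ are bounded by $L$ at all times;
- $\sup_{s\ge s_0}|\mathcal M_k(s)-\mathcal M_k(s_0)|\le e^{-L/8}$ for every $k$.

The increments in the last line have variance $\lesssim e^{-L/2}$. Gaussian tail bounds show that $\mathcal E$ fails with negligible probability. The same holds for $\zeta\in\mathcal B=\{|\zeta_j|\le(\ln L)^2\}$.

Fix $\omega\in\mathcal E$, and regard all fields as functions of $(\zeta,z)\in\mathcal B\times\mathbb T$. Let $\|\cdot\|$ be the $H^n$ norm on this six-dimensional set, with any fixed $n\ge6$. It is an algebra norm up to a constant, and it controls $C^{n-4}$. Both $\mathcal P$ and $e^{\alpha u\nabla^2}$, $u\ge0$, are contractions. In particular, our estimates include derivatives with respect to $\zeta$.

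**Removing the noise.** Integration by parts gives

$$
|Y_k|\lesssim(1+|\alpha|k^2)\sup|\mathcal M_k|.
$$

So $\|w^{\rm lin}/m\|$ is bounded by a power of $L$. The same argument shows that $w^{\rm lin}/m-\varphi^L$ is negligible for $s\ge s_0$. Duhamel's formula gives

$$
\big\|(w-w^{\rm lin})/m\big\|(s)\lesssim|\alpha|\int^sm^2\,\|w/m\|^3\,ds'. \tag{S1}
$$

The integral of $m^2$ up to $s_0$ is negligible. By a continuity argument, so is the left side at $s_0$.

For $s\ge s_0$, subtract $w^{\rm lin}-m\varphi^L$ from $w$. The result solves the noise-free Eq. (12) with initial value $m(s_0)\varphi^L(s_0)$. The errors in the equation and in the initial value are $m$ times a negligible quantity, as long as $\|w/m\|$ is polynomially bounded. This bound is maintained in Notes 2 and 5, and we keep the name $w$.

## Supplementary Note 2: Nonlinear saturation at fixed damping

### The local map

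The linear part of Eq. (3) is half the identity, which has no resonances. Poincaré's theorem [21] states that an analytic vector field is analytically conjugate to its linear part if the eigenvalues are nonresonant and their convex hull avoids zero. This defines $W$ near the origin, and the flow extends it to $\mathbb C^2$.

The densities $n_j(s)=|W_j(e^{s/2}v)|^2$ obey

$$
\dot n_j=n_j(1-n_j-\kappa n_{3-j}),
$$

so $0\le n_j<1$. Integrating Eq. (3) gives

$$
W_j(v)=v_je^{-\alpha A_j(v)},\qquad A_j(v)=\frac12\int_{-\infty}^0(n_j+\kappa n_{3-j})\,ds .
$$

Here $A_j$ is smooth and depends only on $|v_1|$ and $|v_2|$. If $v_1=0$, then $n_2$ is logistic and

$$
A_1=\frac\kappa2\ln(1+|v_2|^2). \tag{S2}
$$

For large $v$, the point $W(v)$ is reached from a fixed neighbourhood of zero in time $2\ln|v|+O(1)$, within a bounded set. Therefore $W$, $(DW)^{-1}$, $e^{\alpha A_j}$ and all their derivatives grow at most polynomially in $|v|$.

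### An approximation to second order

Let $v=m\varphi^L$, and set $w_{\rm a}=W(v+h)$ with

$$
h(s)=\frac1{4L}\int_{s_0}^se^{(s-s')/2}\mathcal S(s')\,ds',
$$

$$
\mathcal S=DW(v)^{-1}\big[sW(v)+\alpha\nabla^2W(v)\big]-sv-\alpha\nabla^2v .
$$

Then $h=\tilde O(1/L)e^{s/2}$. Using $DW(v)v/2=W/2-\alpha N(W)/2$, we obtain

$$
\partial_sw_{\rm a}=\frac{w_{\rm a}}2-\frac\alpha2N(w_{\rm a})+\frac1{4L}DW(v+h)\,DW(v)^{-1}\big[sW(v)+\alpha\nabla^2W(v)\big].
$$

The last term differs from $(sw_{\rm a}+\alpha\nabla^2w_{\rm a})/4L$ by $\tilde O(L^{-2})e^{s/2}$. Inserting the projector costs at most

$$
K^{-4}\|N(w_{\rm a})\|_{H^{n+4}}=\tilde O(L^{-2})e^{s/2}.
$$

So $w_{\rm a}$ solves the noise-free Eq. (12) with a residual of this size. Its initial error, divided by $m(s_0)$, is negligible.

To bound $E=w-w_{\rm a}$, put $b(s)=\min\{1,(\ln L)^3e^{s/2}\}$. For $\Lambda$ a sufficiently large power of $\ln L$,

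$$
\sup|\partial^\nu w_{\rm a}|\lesssim\Lambda^{|\nu|}b(s),\qquad|\nu|\le n .
$$

The norm $|E|_*=\sum_{|\nu|\le n}\Lambda^{-|\nu|}\|\partial^\nu E\|_{L^2}$ is equivalent to $\|E\|$ up to powers of $\ln L$. For $|E|_*\le1$, Leibniz's rule gives

$$
|N(w_{\rm a}+E)-N(w_{\rm a})|_*\lesssim b^2|E|_*+\tilde O(1)|E|_*^2 .
$$

Hence

$$
\frac{|E(s)|_*}{m(s)}\lesssim\tilde O(L^{-2})+\int_{s_0}^s\big(b^2+\tilde O(1)|E|_*\big)\frac{|E|_*}m\,ds'.
$$

Since $\int b^2ds'\lesssim\ln\ln L$, Gronwall's inequality loses only a power of $\ln L$. A continuity argument yields

$$
w=W(v+h)+\tilde O(L^{-2}). \tag{S3}
$$

This proves the convergence of the field in Theorem 1.

### The correction at a vortex

From now on write $\varphi=\varphi^L(s)$ at the observation time. Multiplying $w_1$ by $e^{\alpha A_1(v+h)}/m$ does not change its zeros. By Eq. (S3), it gives $\varphi_1+h_1/m+\tilde O(L^{-2})$.

Regard $\mathcal S_1$ as a function of $(v,\nabla v,\nabla^2v)$. At $v_1=0$ we have

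$$
(DW^{-1}X)_1=e^{\alpha A_1}X_1,\qquad \nabla^2W_1=e^{-\alpha A_1}\big(\nabla^2v_1-2\alpha\nabla A_1\cdot\nabla v_1\big).
$$

With Eq. (S2) and Taylor's formula in $v_1$, it follows that

$$
\mathcal S_1=-\kappa\alpha^2\,\nabla\ln(1+|v_2|^2)\cdot\nabla v_1+\mathsf Mv_1 .
$$

Here $\mathsf M$ is a real $2\times2$ matrix, smooth and polynomially bounded in its arguments.

In the integral for $h_1$, replacing $v(s')$ by $e^{s'/2}\varphi$ costs $\tilde O(L^{-2})$. The $\mathsf M$ term then contributes $\tilde O(1/L)$ times $\varphi_1$. We remove it by multiplying by a real matrix close to the identity, which again preserves zeros. Finally,

$$
\int_{-\infty}^s\ln(1+e^{s'}x)\,ds'=\mathcal F(e^sx).
$$

The vortices of species 1 are therefore exactly the zeros of a field

$$
f_1=\varphi_1+\frac1LU\cdot\nabla\varphi_1+\tilde O(L^{-2}),\qquad U=-\frac{\kappa\alpha^2}4\nabla\mathcal F(e^s|\varphi_2|^2). \tag{S4}
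$$

The same holds with the species exchanged.

## Supplementary Note 3: Counting the vortices

Perturbing a field can create or annihilate vortex pairs at the order we need. The following lemma accounts for these events as well as for displacements.

For a circular Gaussian field with covariance $\mathcal K(z,z')$, put

$$
Q_{ab}(z)=\partial_{z_a}\partial_{z'_b}\ln\mathcal K\big|_{z'=z}.
$$

Given that the field vanishes at $z$, its gradient has covariance $\mathcal KQ$. The Kac–Rice formula [22] therefore gives the zero density

$$
\Phi(Q)=\frac1\pi\,\mathbb E\,|\operatorname{Im}\bar X_1X_2|,
$$

where $X$ is circular Gaussian with covariance $Q$. For $\varphi_j$, square symmetry gives $Q=\lambda\mathbb 1$ and $\Phi=\lambda/2\pi$. Here $\lambda\to1/2$ as $L$ and $R$ grow.

The function $\Phi$ is smooth near $\lambda\mathbb 1$, homogeneous of degree one, and invariant under $O(2)$. Its derivative there must be proportional to the trace, so

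$$
\frac{d\Phi}\Phi=\frac{\operatorname{tr}dQ}{2\lambda}. \tag{S5}
$$

**Lemma.** *Let $\varepsilon=L^{-\delta}$ with $0<\delta\le1$. Suppose that, for $\omega\in\mathcal E$, the zeros of $w_j$ are those of*

$$
f_j=\varphi_j+\varepsilon G_j+\tilde O(\varepsilon^2)\quad\text{in }C^1(\mathcal B\times\mathbb T),\qquad G_j=\mathcal T[\varphi_{3-j}]\varphi_j+G^{\rm self}[\varphi_j].
$$

*Assume that $\mathcal T[\cdot]$ is a complex-linear operator, and that both terms commute with translations and inversion. Assume also that their $C^2$ norms in $(\zeta,z)$ are polynomially bounded by a Sobolev norm of $\varphi$. For fixed $\varphi_2$, let $Q_\varepsilon$ belong to the Gaussian field $\varphi_1+\varepsilon\mathcal T[\varphi_2]\varphi_1$, and set*

$$
\mathcal D(z)=\frac1{2\lambda}\,\partial_\varepsilon\operatorname{tr}Q_\varepsilon(z)\Big|_{\varepsilon=0}.
$$

*Then each mean vortex density is $\lambda/2\pi+O(\varepsilon)$, and in total variation*

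$$
\Gamma(r)=1+2\varepsilon\big(\mathbb E_0\mathcal D(r)-\mathbb E\mathcal D\big)+\tilde O(\varepsilon^2). \tag{S6}
$$

*Proof.* Each $w_j$ is a trigonometric polynomial. By Bézout's theorem it has $\lesssim K^2$ nondegenerate zeros. The complement of $\mathcal E\times\mathcal B$ thus contributes negligibly to the mean numbers of vortices and pairs.

Fix $\omega\in\mathcal E$ and two points $z_1,z_2$. The map $\zeta\mapsto f=(f_1(z_1),f_2(z_2))$ is within $\tilde O(\varepsilon)$ in $C^1$ of a translation of size $O(\ln L)$. By the contraction principle it has a unique zero $Z(z_1,z_2)\in\mathcal B$. For given $\zeta$, the vortex pairs are the solutions of $Z(z_1,z_2)=\zeta$.

Let $p$ be the Gaussian density of $\zeta$. The area formula and implicit differentiation give the pair density

$$
\mathbb E_\omega\left[\mathbf 1_{\mathcal E}\,p(Z)\,\frac{|\det\nabla f_1(z_1)|\,|\det\nabla f_2(z_2)|}{|\det D_\zeta f|}\bigg|_{\zeta=Z}\right]. \tag{S7}
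$$

There is an analogous formula for a single species.

Every factor in Eq. (S7) has a first-order expansion with remainder $\tilde O(\varepsilon^2)$, except the two moduli in the numerator. For these, use

$$
\big||d+x|-|d|-x\operatorname{sgn}d\big|\le2|x|\,\mathbf 1_{|d|\le|x|}.
$$

Here $d=\det\nabla\varphi_j(z_j)$ does not depend on $\zeta$, and $x=\tilde O(\varepsilon)$. The variable $d$ has a bounded density, because it is Gaussian given $\partial_x\varphi_j$ and $\mathbb E|\partial_x\varphi_j|^{-1}<\infty$. The averaged remainder is therefore $\tilde O(\varepsilon^2)$.

The first-order coefficient is linear in $(G_1,G_2)$. The polynomial bounds let us drop $\mathbf 1_{\mathcal E}$ from it at negligible cost. We can thus evaluate it one term at a time.

Suppose only $G_1$ is present. The factors belonging to species 2 then form the Kac–Rice weight of $\varphi_2$ at $z_2$, which is $\lambda/2\pi$ times the Palm measure.

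- The self term does not involve $\varphi_2$. It changes the pair density and the density of species 1 by the same relative amount, and cancels in $\Gamma$.
- For the $\mathcal T$ term, the field is Gaussian given $\varphi_2$, and the remaining average is $\Phi(Q_\varepsilon)$. By Eq. (S5), the relative changes of the pair density and the single density are $\varepsilon\mathbb E_0\mathcal D(z_1-z_2)$ and $\varepsilon\mathbb E\mathcal D$.

By exchange and inversion symmetry, $G_2$ contributes equally. $\square$

Applied to Eq. (S4), the lemma gives the mean density in Theorem 1. The zeros of the limiting field are almost surely nondegenerate, by Sard's theorem applied to the shift $\zeta_j$. Their convergence therefore follows from $C^1$ convergence.

### Proof of Theorem 3

Take $\varepsilon=1/L$ and $\mathcal T=U\cdot\nabla$. With $d=z-z'$, the first variation of $\ln\mathcal K$ is

$$
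\big(U(z)-\bar U(z')\big)\cdot\nabla\ln c(d),\qquad\nabla\ln c(d)=-\lambda d+O(|d|^3).
$$

Thus $\partial_\varepsilon Q_{ab}=\lambda(\partial_aU_b+\partial_b\bar U_a)$. Since $\operatorname{Re}\alpha^2=1-\gamma^{-2}$,

$$
\mathcal D=\operatorname{Re}\nabla\cdot U=\frac{\kappa(\gamma^{-2}-1)}4\nabla^2\mathcal F(e^s|\varphi_2|^2).
$$

Its unconditioned mean is zero by stationarity. Its Palm mean is continuous in the covariance and its derivatives, so we may pass to $L\to\infty$ and then to $R\to\infty$. Equation (S6) now gives Eq. (6).

In the plane, $c=e^{-r^2/4}$ and $\lambda=1/2$. Put $X=\nabla\varphi_2(0)/\sqrt\lambda$. The Palm measure sets $\varphi_2(0)=0$ and weights $X$ by $|\operatorname{Im}\bar X_1X_2|$. Averaging this weight over $X_2$ leaves a factor proportional to $|X_1|$. So $|X_1|^2$ has the Gamma distribution of shape $3/2$. By symmetry, $X$ has Palm covariance $\frac32\mathbb 1$.

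For $r$ along the first axis, Gaussian regression gives

$$
\varphi_2(r)=\sqrt A\,X_1+\sqrt B\,Y,\qquad A=\frac{c'(r)^2}\lambda=\frac{r^2}2e^{-r^2/2},\qquad B=1-c^2-A,
$$

with $Y$ an independent standard complex Gaussian. Averaging over $Y$ and then over $X_1$,

$$
\mathbb E_0e^{-u|\varphi_2(r)|^2}=\frac1{1+uB}\Big(1+\frac{uA}{1+uB}\Big)^{-3/2}=\frac{(1+uB)^{1/2}}{(1+u(1-c^2))^{3/2}}.
$$

Equation (7) follows from $\mathcal F(x)=\int_0^\infty(1-e^{-ux})E_1(u)\,du/u$. Also,

$$
\mathbb E_0|\varphi_2(r)|^2=\tfrac32A+B=1-(1-r^2/4)e^{-r^2/2}.
$$

Since $\mathcal F(x)=x+O(x^2)$, the Laplacian of this expression gives the profile for $s\to-\infty$. At fixed $s$ it also gives $\Psi_s=\frac34e^sr^2+O(r^4)$, and hence the contact value. $\square$

## Supplementary Note 4: Characterization of the domains

Here $\varphi$ is the limiting field, and $F=|\varphi_1|^2-|\varphi_2|^2$.

**Convergence.** The local densities satisfy

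$$
\frac d{ds}(n_1-n_2)=(n_1-n_2)(1-n_1-n_2).
$$

So $n_1-n_2$ equals $F$ times a smooth positive function.

The gradient of $F$ with respect to $\zeta$ vanishes only where $\varphi_1=\varphi_2=0$. Such a point exists only for a null set of $\zeta\in\mathbb C^2$, since $\mathbb T$ is two-dimensional. By the parametric Sard theorem, zero is almost surely a regular value of $F$. The $C^1$ convergence in Theorem 1 then implies convergence of the walls, their length and the domain number.

For $\kappa>1$, we also have $\frac d{ds}\ln(n_1/n_2)=(\kappa-1)(n_1-n_2)$, and $n_1+n_2$ stays bounded away from zero. Hence $(n_1,n_2)\to(1,0)$ wherever $F>0$.

**Correlation function.** Normalize the variance to one, and put $q=c(r)^2/c(0)^2$. The spinors $X=\varphi(0)$ and $Y=\varphi(r)$ are related by $Y=\sqrt q\,X+\sqrt{1-q}\,Z$, with $Z$ an independent standard Gaussian in $\mathbb C^2$.

The sign of $F$ is the sign of the third component of the Bloch vector. The law of $\varphi$ is $SU(2)$ invariant, so we may average over the choice of axis. A random plane through the origin separates two vectors at angle $\Theta$ with probability $\Theta/\pi$. Therefore

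$$
\langle\varsigma(0)\varsigma(r)\rangle=1-\frac2\pi\,\mathbb E\Theta .
$$

Decompose $Y$ parallel and perpendicular to $X$. Then $\tan^2(\Theta/2)=|Y_\perp|^2/|Y_\parallel|^2$. Here $|Y_\perp|^2$ is an independent exponential variable of mean $1-q$, and $|X|^2$ is Gamma of shape 2. For $\tau=\tan^2(\vartheta/2)$ and $x=\cos^2(\vartheta/2)$,

$$
\mathbb P(\Theta>\vartheta)=\mathbb E\,e^{-\tau|Y_\parallel|^2/(1-q)}=\frac1{1+\tau}\Big(1+\frac{\tau q}{(1-q)(1+\tau)}\Big)^{-2}=\frac{(1-q)^2x}{(1-qx)^2}.
$$

Differentiating $\int_0^\pi d\vartheta/(1-qx)=\pi/\sqrt{1-q}$ with respect to $q$ gives $\mathbb E\Theta=\frac\pi2\sqrt{1-q}$. The correlation is thus $1-\sqrt{1-q}$, which is Eq. (4).

**Imbalance.** The variance of $M$ is $R^{-2}$ times the integral of this correlation over $\mathbb T$. By dominated convergence,

$$
R^2\operatorname{Var}M\to2\pi\int_0^1\frac{1-\sqrt{1-q}}q\,dq=4\pi(1-\ln2).
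$$

Since $N_{\rm V}=R^2/4\pi$, this is the second part of Eq. (5).

**Wall length.** Write $F=2\operatorname{Re}\bar\chi\chi'$, where $\chi,\chi'=(\varphi_1\pm\varphi_2)/\sqrt2$ are independent. Given $\chi$, the field $F$ is Gaussian, so Kac–Rice formulas apply away from the finitely many zeros of $\chi$.

Given $|\varphi_1|^2=|\varphi_2|^2=y$, the gradient of $F$ is centred Gaussian with covariance $4\lambda y\,\mathbb 1$. Its mean modulus is $\sqrt{2\pi\lambda y}$. The wall length per area is therefore

$$
\int_0^\infty e^{-2y}\sqrt{2\pi\lambda y}\,dy=\frac{\pi\sqrt\lambda}4 .
$$

Together with $\rho=\lambda/2\pi$, this gives the first part of Eq. (5).

**Domain number.** For the lower bound we use the barrier argument of Ref. [23]. The planar field has an everywhere positive spectral density, so it has full support among continuous functions on a disc. With probability bounded below for large $R$, we thus have $F>0$ at the centre of a unit disc and $F<0$ on its boundary. The disc then contains a domain. Packing the torus with discs gives $\langle N_{\rm D}\rangle\ge{\rm const}\cdot R^2$.

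For the upper bound, each contractible wall has at least two points with $F=F_x=0$, and each noncontractible wall has length at least $R$. Hence

$$
N_{\rm D}\le1+\frac{\text{wall length}}R+\frac12\#\{F=F_x=0\}.
$$

Given $\chi$, the density of $(F,F_x)$ at zero is

$$
\frac1{4\pi|\chi|\sqrt{\lambda|\chi|^2+V^2}}\lesssim|\chi|^{-3/2}|V|^{-1/2},\qquad V=\frac{\operatorname{Im}\bar\chi\chi_x}{|\chi|}.
$$

At a given point, $V$ is Gaussian and independent of $\chi$, so this bound has finite moments of every order below $4/3$. The conditional mean of the Jacobian $|F_yF_{xx}|$ is bounded by a polynomial in $\chi$ and its derivatives. Hölder's inequality now bounds the Kac–Rice density uniformly for large $R$. This completes the proof of Theorem 2. $\square$

## Supplementary Note 5: Weak damping

Now $\alpha/4L=i\beta/4+1/4L$ and $\alpha e^s=i\sigma(1+O(1/L))$. Equation (S1) and a continuity argument give $w/m=\varphi^L+\tilde O(\sigma)$ up to the observation time.

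Insert this into Duhamel's formula once more. Replacing $m^2$ by $e^{s'}$, $\mathcal P$ by the identity, and the semigroup by its unitary part costs $\tilde O(\sigma/L)$. With $u=s-s'$ and $a=\beta u/4$, we obtain

$$
\frac{w_j}m=\varphi_j-\frac{i\sigma}2\int_0^\infty du\,e^{-u}\,e^{ia\nabla^2}N_j\big(e^{-ia\nabla^2}\varphi\big)+\tilde O(\sigma^2).
$$

The lemma applies with $\varepsilon=\sigma$ and

$$
\mathcal T[\varphi_2]=-\frac{i\kappa}2\int_0^\infty du\,e^{-u}\,e^{ia\nabla^2}V_a\,e^{-ia\nabla^2},\qquad V_a=|e^{-ia\nabla^2}\varphi_2|^2 .
$$

**Response of the zero density.** For one Fourier mode of $V_a$,

$$
e^{ia\nabla^2}e^{iq\cdot z}e^{-ia\nabla^2}\varphi_1=e^{iq\cdot z-iaq^2}\varphi_1(z-2aq).
$$

A perturbation of the form $\phi(z)\varphi_1(z-p)$ changes $\ln\mathcal K$ by $\phi(z)\,c(d-p)/c(d)$ plus its Hermitian conjugate, where $d=z-z'$. It therefore changes $\operatorname{tr}Q$ by

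$$
-2\operatorname{Re}\Big[\big(\nabla\phi\cdot\nabla_d+\phi\,\nabla_d^2\big)\frac{c(d-p)}{c(d)}\Big]_{d=0}.
$$

For $p=2aq$ and $\phi\propto e^{iq\cdot z}$, the resulting multiplier is $\lesssim1+|q|$ and vanishes at $q=0$. In particular $\mathbb E\mathcal D=0$.

The Fourier coefficients of $\mathbb E_0V_a$ are convolutions of the Gaussian spectrum with polynomial weights, and decay rapidly, uniformly in $a$. Dominated convergence therefore permits $L\to\infty$ and then $R\to\infty$.

In the plane, $c(d-p)/c(d)=e^{-p^2/4+p\cdot d/2}$ and $2\lambda=1$. Since $V_a$ is real, the modes $\pm q$ combine to give

$$
\widehat{\mathcal D}(q)=-\kappa\int_0^\infty du\,e^{-u}\,aq^2e^{-a^2q^2}\big(\cos aq^2-a\sin aq^2\big)\,\widehat V_a(q). \tag{S8}
$$

**Palm average.** The covariance of $e^{-ia\nabla^2}\varphi_2(z)$ with $\varphi_2(0)$ is

$$
c_a(z)=\frac{1}{1-ia}\,e^{-z^2/4(1-ia)}.
$$

Regression, with the Palm covariance $\frac32\mathbb 1$ found in Note 3, gives

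$$
\mathbb E_0V_a-1=-|c_a|^2+|\nabla c_a|^2=\frac1D\Big(\frac{z^2}{4D}-1\Big)e^{-z^2/2D},\qquad D=1+a^2 .
$$

Its Fourier transform is $-\frac\pi2(2+Dq^2)e^{-Dq^2/2}$. Substituting into Eqs. (S8) and (S6), and putting $y=q^2$, yields Eq. (10).

**Contact value.** Write $\cos ay-a\sin ay=\operatorname{Re}[(1+ia)e^{iay}]$, and note that

$$
\frac{1+3a^2}2-ia=\frac{(1+ia)(1-3ia)}2 .
$$

At $r=0$, the inner integral in Eq. (10) is then

$$
\operatorname{Re}\frac{8(3-5ia)}{(1+ia)(1-3ia)^3}=\frac{8(3-14a^2-81a^4)}{(1+a^2)(1+9a^2)^3}=\frac{8\mathcal J(a)}a .
$$

This proves Eq. (11).

**Sign.** The function $\mathcal J$ has a single positive root $a_0$, where it passes from positive to negative. Consequently

$$
e^{pa_0}\int_0^\infty e^{-pa}\mathcal J(a)\,da
$$

is strictly increasing in $p=4/\beta$. It has the sign of $\mathcal H_\beta(0)$, and at $p=0$ it equals $\frac19-\frac{\ln9}{16}<0$.

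The first term of $\mathcal J$ has total mass $1/9$ and normalized mean $\pi/12$. The second is at most $\min(a,1/6)$ in modulus. Jensen's inequality gives

$$
\int_0^\infty e^{-3a}\mathcal J(a)\,da\ge\frac{e^{-\pi/4}-(1-e^{-1/2})}9>0 .
$$

There is therefore exactly one sign change, and it occurs at $p<3$, that is, at $\beta>4/3$. This completes the proof of Theorem 4. $\square$
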